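\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}

\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{A short proof that 3-random-like graphs are 4-universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence of graphs is \emph{3-random-like} if its triangle density and its anti-triangle density both tend to $1/8$. Hefetz and Tyomkyn proved that such a sequence eventually contains every $4$-vertex graph as an induced subgraph. We give a short proof which uses only double counting and the Cauchy--Schwarz inequality. We first count triangles with a pendant edge, and then show that their number bounds the number of copies of every other $4$-vertex graph from below. In particular, we obtain an explicit lower bound on all eleven densities. We also give a simple construction of 3-random-like graphs which omit larger subgraphs.
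\end{abstract}

\maketitle

\section{Introduction}

If all graphs on $\ell$ vertices occur among the induced subgraphs of $G$, we say that $G$ is \emph{$\ell$-universal}. According to a conjecture of Erd\H{o}s and Hajnal \cite{EH}, the absence of polynomially large cliques and independent sets should force universality. Linial and Morgenstern \cite{Limo} proposed to bound instead the \emph{number} of cliques and independent sets of a fixed order. This note concerns order three, that is, triangles and anti-triangles.

Our notation follows Hefetz and Tyomkyn \cite{HT}. We write $N(v)$ for the neighbourhood of a vertex, $d(v)$ for its degree, $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$, and $\overline{G}$ for the complement of $G$. If $H$ has $h$ vertices, then $p_H(G)$ is the proportion of $h$-sets of vertices of $G$ which induce a copy of $H$. The proportion of triples spanning exactly $i$ edges is $p_i(G)$. In a sequence $\mathcal{G}=(G_k)_{k=1}^\infty$ the orders of the graphs always tend to infinity, and $\mathcal{G}$ is \emph{$\ell$-universal} if all but finitely many $G_k$ are. It is \emph{3-random-like} (\emph{3RL}) if $p_0(G_k)\to 1/8$ and $p_3(G_k)\to 1/8$.

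Linial and Morgenstern found the sharp bound on $p_0$ and $p_3$ which forces $3$-universality, and they recorded an example, due to Tyomkyn, of a 3RL sequence which is not $5$-universal. They asked about the case in between.

\begin{ques}[\cite{Limo}]\label{qlimo}
Does there exist $\varepsilon>0$ for which all sufficiently large graphs with $p_0,p_3<1/8+\varepsilon$ are $4$-universal?
\end{ques}

Hefetz and Tyomkyn \cite[Theorem 1.3]{HT} gave a positive answer by showing that every 3RL sequence is $4$-universal.\footnote{Statement numbers and descriptions of proofs refer to the January 2014 arXiv version of \cite{HT}.} Our purpose is to give a short proof of their theorem, in the following quantitative form.

\begin{thm}\label{thmmain}
Every 3RL sequence $(G_k)_{k=1}^\infty$ is $4$-universal. Moreover, if $k$ is large enough, then $p_H(G_k)>10^{-7}$ for every graph $H$ on four vertices.
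\end{thm}

Up to complementation there are six graphs to be found. The proof in \cite{HT} forbids each of them in turn and derives six separate contradictions. It uses the Erd\H{o}s--Simonovits stability theorem \cite{Simonovits} for the clique and for the star, Seinsche's theorem on cographs \cite{Seinsche} for the path, and the theory of quasirandom graphs \cite{CGW} for the cycle. Positive densities are then obtained from the induced removal lemma \cite{AFKS}.

We need none of these results. Only one graph has to be found directly, namely the triangle with a pendant edge, which is the easiest case in \cite{HT}. Duplicating one of its vertices produces a second graph, and a single double count then disposes of the other four together.

It is also shown in \cite{HT} that any given graph of order at least the Ramsey number $R(10,10)$ is omitted by some 3RL sequence, and that a 3RL sequence may be $2^\ell$-universal without being $24\ell\cdot 2^\ell$-universal. As a supplement, we derive both facts from one construction.

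\begin{prop}\label{proplarge}
For every integer $r\geq 4$ there is a 3RL sequence of $2r$-colourable graphs in which every graph of order $2r$ has positive limiting density. This sequence is $2r$-universal but not $(2r+1)$-universal. Furthermore, for every graph $H$ of order at least $65$ there is a 3RL sequence with no induced copy of $H$.
\end{prop}

While $65<R(10,10)$, the journal version of \cite{HT} lowers this threshold to $13$, and we do not recover that improvement.

Section \ref{secprelim} contains two counting lemmas, and Theorem \ref{thmmain} is proved in Section \ref{secmain}. Section \ref{seclarge}, which is not needed for the theorem, gives the proof of Proposition \ref{proplarge}. We close with some comments on the constants in Section \ref{secdisc}.

\section{Preliminaries}\label{secprelim}

In this section and the next, $G=(V,E)$ is an $n$-vertex member of a fixed 3RL sequence, and all asymptotics are taken along that sequence. We write $a\approx b$ for $a=b+o(1)$ and $a\gtrsim b$ for $a\geq b-o(1)$. The letters $u,v,w,x,y$ denote independent, uniformly random vertices of $G$.

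It is convenient to count labelled copies. For a graph $H$ on $\{1,\dots,h\}$, let $q(H)$ be the probability that $h$ independent random vertices $v_1,\dots,v_h$ of $G$ satisfy $v_iv_j\in E$ precisely when $ij\in E(H)$. This number does not depend on how $H$ is labelled. Two of the random vertices coincide with probability $o(1)$, so
\[
p_H(G)\approx \frac{h!}{|\mathrm{Aut}(H)|}\, q(H)\geq q(H)\,.
\]
The complements $\overline{G}$ form a 3RL sequence too. Hence any asymptotic relation that we prove between the numbers $q(H)$ remains valid when every $H$ is replaced by $\overline{H}$.

The first lemma is a known consequence of Goodman's count of triples \cite{Goodman}; compare \cite[Section 2]{HT}. We include its proof.

\begin{lemma}\label{lemreg}
All but $o(n)$ vertices of $G$ have degree $n/2+o(n)$, and $q(H)\approx 1/8$ for every graph $H$ on three vertices.
\end{lemma}

\begin{proof}
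In a triple spanning one or two edges, exactly two vertices meet both an edge and a non-edge of the triple. In the other triples no vertex does. Thus $\sum_{z\in V} d(z)(n-1-d(z))=2(1-p_0-p_3)\binom{n}{3}$, and so every graph satisfies
\begin{equation}\label{eqgoodman}
\Ex\left(\frac{d(u)}{n}-\frac12\right)^2=\frac13\left(p_0+p_3-\frac14\right)+O(1/n)\,.
\end{equation}
For our $G$ the right hand side is $o(1)$, and Markov's inequality gives the first assertion. It follows that $uv$ and $uw$ are both edges with probability $1/4+o(1)$. Triangles account for $1/8+o(1)$ of this, which leaves $1/8+o(1)$ for the path with two edges. The other two graphs are the complements of these.
\end{proof}

As in \cite{HT}, the vertices outside the exceptional set of size $o(n)$ are called \emph{ordinary}. Our random vertices are all ordinary with probability $1-o(1)$.

The second lemma says that a roughly balanced cut of $G$ cannot be sparse. The parity observation behind it is familiar from the theory of two-graphs \cite{Seidel}.

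\begin{lemma}\label{lemcut}
Uniformly over all partitions $V=X\cup Y$,
\[
e(X,Y)\geq \frac{|X||Y|}{2}-\frac{n^2}{12}-o(n^2)\,.
\]
\end{lemma}

\begin{proof}
Call a pair of vertices \emph{bad} if it is an edge between the parts or a non-edge inside a part. By Lemma \ref{lemreg} there are $n^2/4+o(n^2)$ non-edges, and $|X||Y|-e(X,Y)$ of them lie between the parts. So the number of bad pairs is
\[
m=2e(X,Y)-|X||Y|+n^2/4+o(n^2)\,.
\]
A triple without a bad pair spans one or three edges. By Lemma \ref{lemreg} we have $p_0+p_2\approx 1/2$, so at least $n^3/12-o(n^3)$ triples contain a bad pair. Each pair lies in fewer than $n$ triples, whence $m\geq n^2/12-o(n^2)$. This is the required inequality.
\end{proof}

\section{Proof of Theorem \ref{thmmain}}\label{secmain}

Let $T^+$ be the triangle with a pendant edge, $K_4^-$ the graph $K_4$ minus an edge, and $P_4$ the path on four vertices. Every graph of order four is one of
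\[
T^+,\quad K_4^-,\quad K_4,\quad K_{1,3},\quad C_4,\quad P_4
\]
or the complement of one of them. Since $2304^{-2}>10^{-7}$, it is enough to show that $q(H)\gtrsim 2304^{-2}$ for these six graphs.

\subsection*{Case 1: $H=T^+$}

Following \cite[Case 1]{HT}, we cut the graph according to adjacency to a triangle. Suppose that $u,v,w$ are ordinary and form a triangle $T$, which happens with probability $1/8+o(1)$. Let $X$ consist of the vertices with at most one neighbour in $T$, and $Y$ of those with at least two. Of the $3n$ pairs in $T\times V$, there are $3n/2+o(n)$ adjacent ones and $3n/2+o(n)$ non-adjacent ones. Each vertex of $Y$ supplies at least two of the former, and each vertex of $X$ at least two of the latter. So neither part has more than $3n/4+o(n)$ vertices, and $|X||Y|/n^2\gtrsim 3/16$. Lemma \ref{lemcut} gives
\[
\frac{e(X,Y)}{n^2}\gtrsim \frac{3}{32}-\frac{1}{12}=\frac1{96}\,.
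\]
Hence, with probability at least $\frac18\cdot\frac1{96}-o(1)$, the vertices $u,v,w$ form a triangle $T$ and $xy$ is an edge with $x\in X$ and $y\in Y$.

Suppose that this happens. If $x$ has a neighbour in $T$, then $T$ and $x$ form a $T^+$. If it has none, then $x$, $y$ and two neighbours of $y$ in $T$ form a $T^+$. There are three choices for the neighbour of $x$ in the first alternative, and three for the two neighbours of $y$ in the second. Our event is therefore covered by six events of probability $q(T^+)$ each, and
\begin{equation}\label{eqpaw}
q(T^+)\gtrsim \frac{1}{6\cdot 8\cdot 96}=\frac1{4608}\,.
\end{equation}

\subsection*{Case 2: $H=K_4^-$}

We duplicate the vertex of degree three in $T^+$. Let $I$ be the indicator of the event that $uv\in E$ and $uw,vw\notin E$, and let $\gamma=|N(u)\cap N(v)\cap N(w)|/n$. Then $\Ex I\approx 1/8$ and $\Ex(I\gamma)=q(T^+)$.

Now $\Ex(I\gamma^2)$ is the probability that $I=1$ and that $x$ and $y$ are both adjacent to all of $u,v,w$. In this event, if $xy\notin E$ then $u,v,x,y$ form a $K_4^-$ with missing edge $xy$, and if $xy\in E$ then $u,w,x,y$ form a $K_4^-$ with missing edge $uw$. By the Cauchy--Schwarz inequality and \eqref{eqpaw},
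\begin{equation}\label{eqdiamond}
q(K_4^-)\geq \frac12\,\Ex(I\gamma^2)\geq \frac{(\Ex(I\gamma))^2}{2\,\Ex I}\approx 4\,q(T^+)^2\gtrsim 2304^{-2}\,.
\end{equation}

\subsection*{Case 3: $H=K_4$, $K_{1,3}$, $C_4$ or $P_4$}

Condition on the event $uv\in E$, which has probability $1/2+o(1)$, and write $\Ex'$ for the conditional expectation. Partition $V$ into
\[
A=N(u)\cap N(v),\quad B=N(u)\setminus N(v),\quad C=N(v)\setminus N(u),\quad Z=V\setminus (N(u)\cup N(v))\,,
\]
and put $\alpha=|A|/n$ and $\beta=|B|/n$. When $u$ and $v$ are ordinary, we have $\alpha+\beta\approx 1/2$, $|C|/n\approx\beta$ and $|Z|/n\approx\alpha$.

Once the parts containing $x$ and $y$ are prescribed, only two labelled graphs can appear on $u,v,x,y$, one with the edge $xy$ and one without it. Listing them in this order, we obtain
\begin{align}
(x,y)&\in A\times A: & q(K_4)+q(K_4^-)&\approx \tfrac12\,\Ex'(\alpha^2)\,, \label{eqAA}\\
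(x,y)&\in B\times B: & q(T^+)+q(K_{1,3})&\approx \tfrac12\,\Ex'(\beta^2)\,, \label{eqBB}\\
(x,y)&\in B\times C: & q(C_4)+q(P_4)&\approx \tfrac12\,\Ex'(\beta^2)\,, \label{eqBC}\\
(x,y)&\in B\times A: & q(K_4^-)+q(T^+)&\approx \tfrac12\,\Ex'(\alpha\beta)\,, \label{eqBA}\\
(x,y)&\in B\times Z: & q(P_4)+q(\overline{T^+})&\approx \tfrac12\,\Ex'(\alpha\beta)\,. \label{eqBZ}
\end{align}
Here $\overline{T^+}$ is a path with two edges together with an isolated vertex. (Counts of this kind go back at least to Moon and Moser \cite{MM}, and \eqref{eqBC} is used in \cite[Case 6]{HT}.)

By Lemma \ref{lemreg} we have $\Ex'\alpha\approx\Ex'\beta\approx 1/4$, so $\Ex'(\alpha^2)$ and $\Ex'(\beta^2)$ are at least $1/16-o(1)$. On the other hand $\alpha\beta\leq(\alpha+\beta)^2/4$, so $\Ex'(\alpha\beta)\leq 1/16+o(1)$. Thus, up to $o(1)$, each of the first three sums is at least as large as each of the last two. Comparing \eqref{eqAA} and \eqref{eqBB} with \eqref{eqBA}, and \eqref{eqBC} with \eqref{eqBZ}, we get
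\begin{equation}\label{eqthree}
q(K_4)\gtrsim q(T^+)\,,\qquad q(K_{1,3})\gtrsim q(K_4^-)\,,\qquad q(C_4)\gtrsim q(\overline{T^+})\,.
\end{equation}
Finally, \eqref{eqBA} and \eqref{eqBZ} give $q(P_4)+q(\overline{T^+})\approx q(K_4^-)+q(T^+)$. As $P_4$ is self-complementary, the complementary relation reads $q(P_4)+q(T^+)\approx q(\overline{K_4^-})+q(\overline{T^+})$. Adding the two yields
\begin{equation}\label{eqpath}
2q(P_4)\approx q(K_4^-)+q(\overline{K_4^-})\,.
\end{equation}
The bounds \eqref{eqpaw} and \eqref{eqdiamond} hold for $\overline{T^+}$ and $\overline{K_4^-}$ as well, so \eqref{eqthree} and \eqref{eqpath} show that $q(H)\gtrsim 2304^{-2}$ for all four graphs. This proves Theorem \ref{thmmain}. \qed

\subsection*{Remark}
The answer to Question \ref{qlimo} follows in the usual way. If no $\varepsilon$ worked, then for each $k$ there would be a graph of order at least $k$ with $p_0,p_3<1/8+1/k$ which is not $4$-universal. By \eqref{eqgoodman} these graphs satisfy $p_0+p_3\geq 1/4-o(1)$, so they would form a 3RL sequence, contradicting the theorem.

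\section{Large induced subgraphs}\label{seclarge}

We now prove Proposition \ref{proplarge}. Like the examples in \cite{CGW} and \cite[Section 5]{HT}, ours consists of two halves joined at random; we let the edge probabilities vary.

Take $2r$ classes, divided into two halves of $r$ classes each, and place each of $n$ vertices in a uniformly random class, independently. Given $a\in[0,1]$, put $b=1-\frac{r-1}{r}a$. Join pairs of vertices independently, with probability $0$ inside a class, $a$ between different classes of the same half, and $b$ between the halves. The resulting graph is $2r$-colourable. Three given vertices form a triangle with probability
\[
t(a)=\frac14\cdot\frac{(r-1)(r-2)}{r^2}\,a^3+\frac34\cdot\frac{r-1}{r}\,ab^2\,.
\]
Since
\[
t(0)=0\qquad\text{and}\qquad t(1)=\frac18+\frac{(r-4)(r^2-2r+2)+2}{8r^3}>\frac18\,,
\]
we can fix $a\in(0,1)$ with $t(a)=1/8$. Then $b\in(0,1)$ too.

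By the choice of $b$, a vertex in any given class is joined to each other vertex independently with probability $1/2$. By inclusion--exclusion, three given vertices form an anti-triangle with probability $1-\frac32+\frac34-\frac18=\frac18$. Also, $2r$ given vertices may fall into distinct classes, so they induce any prescribed graph with positive probability. Disjoint vertex sets induce independent graphs, so each density $p_H$ has variance $O(1/n)$. By Chebyshev's inequality we can choose one outcome for each $n$ so that the densities of all graphs of order at most $2r$ converge to their expectations. This is the required sequence. It is not $(2r+1)$-universal because it omits $K_{2r+1}$.

If $H$ and $\overline{H}$ both have proper $8$-colourings, then no two vertices receive the same pair of colours, so $H$ has at most $64$ vertices. Any larger graph is therefore omitted either by the sequence with $r=4$ or by the sequence of its complements. \qed

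\section{Discussion}\label{secdisc}

Hefetz and Tyomkyn \cite{HT} ask how small the density of each $4$-vertex graph can be in a 3RL sequence. In terms of unlabelled densities, \eqref{eqpaw} and \eqref{eqthree} give
\[
p_{T^+}\gtrsim \frac1{384}\,,\qquad p_{C_4}\gtrsim\frac1{1536}\,,\qquad p_{K_4}\gtrsim\frac1{4608}\,,
\]
and \eqref{eqpath} becomes $p_{P_4}\approx p_{K_4^-}+p_{\overline{K_4^-}}$. We have made no attempt to optimise the constants. The bounds for $K_4^-$, $K_{1,3}$ and $P_4$ are much smaller because of the squaring in Case 2, and by Case 3 a better bound for the first of these graphs would improve the other two as well.

\end{document}
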